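\documentclass[11pt]{amsart}

\usepackage{amssymb,mathtools}
\usepackage[colorlinks,breaklinks]{hyperref}
\hypersetup{linkcolor=blue,citecolor=blue,urlcolor=blue}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Fq}{\F_q}
\newcommand{\Fqbar}{\overline{\F}_q}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\Ksep}{K^{\mathrm{sep}}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\hhat}{{\widehat h}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}
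\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Frac}{Frac}

\title[Siegel's theorem for finite rank submodules]{Siegel's theorem for finite rank submodules of Drinfeld modules of arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Siegel type theorem for the finite rank submodules of any non-isotrivial Drinfeld module, of generic or special characteristic, and we determine how it must be modified in the isotrivial case. In generic characteristic we show that, after a translation, the integral points of a finite rank submodule lie in finitely many backward orbits.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

By Siegel's theorem \cite{Siegel}, an affine curve over a number field has only finitely many $S$-integral points as soon as it has positive genus or three points at infinity. For the multiplicative group and for elliptic curves, this says that only finitely many elements of a finitely generated subgroup are $S$-integral with respect to a given point $\alpha$. Baker, Ih and Rumely \cite{BIR} proved the same for the group of all torsion points, and Grant and Ih \cite{GI} for the division group of any finitely generated subgroup. In both cases $\alpha$ has to lie outside the group; see \cite{HI} for refinements.

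For Drinfeld modules of generic characteristic, the statement for finitely generated submodules was conjectured by Ghioca and Tucker \cite[Conjecture~5.5]{GT08}. They treated ground fields with one infinite place \cite{GT07}, and Coccia and Ghioca \cite[Theorem~1.1]{CG} removed this restriction. Beyond finitely generated submodules, Ghioca \cite{Ghi14} dealt with the backward orbit of a non-torsion point when there is no complex multiplication, and with the torsion submodule when in addition the reduction is good at all finite places. In special characteristic, it is observed in \cite{CG} that the statement fails for $\Phi_t(x)=x^q$. (For a single forward orbit of a non-isotrivial rational map in characteristic $p$, see \cite{CHT}.)

In this paper we allow every submodule of finite rank and every characteristic. We write $\Gamma^{\dv}$ for the division hull of $\Gamma$ and $\hhat$ for the canonical height; all definitions are recalled in Section~\ref{notation}. Drinfeld modules of generic characteristic are never isotrivial.

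\begin{theorem}\label{main}
Let $K$ be a global function field containing $\Fq$, and let $\Phi$ be a non-isotrivial Drinfeld module over $K$, of any characteristic. Let $\Gamma\subset\Kbar$ be a $\Phi$-submodule of finite rank, let $\alpha\in K$, and let $S$ be a finite set of places of $K$. For every $\epsilon>0$, only finitely many $\gamma\in\Gamma$ with $\hhat(\gamma-\alpha)\ge\epsilon$ are $S$-integral with respect to $\alpha$.

In particular, $\Gamma$ contains only finitely many points which are $S$-integral with respect to $\alpha$ in each of the following cases:
\begin{enumerate}
\item[(i)] $\Gamma$ is finitely generated;
\item[(ii)] $\alpha\notin\Gamma^{\dv}$.
\end{enumerate}
\end{theorem}

The theorem of Coccia and Ghioca is case (i) in generic characteristic. Case (ii) is the analogue of the theorem of Grant and Ih. Both finiteness theorems of \cite{Ghi14} also follow, without their hypotheses on endomorphisms and reduction. The points of $\Gamma$ are allowed to be inseparable over $K$.

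If $\alpha\in\Gamma^{\dv}$, then $\Gamma^{\dv}$ does contain infinitely many integral points for a suitable $S$. Moreover, given $z\ne0$, all solutions of $u(\gamma-\alpha)=z$, with $u$ running through the endomorphisms of $\Phi$, are $S$-integral with respect to $\alpha$ for a single set $S$ (see Remark~\ref{sharp}). In generic characteristic, these points and the translates of $\alpha$ by torsion points account for everything.

\begin{theorem}\label{structure}
In the setting of Theorem~\ref{main}, assume that $\Phi$ has generic characteristic. There is a finite set $Z\subset\Kbar$ with the following property: if $\gamma\in\Gamma$ is $S$-integral with respect to $\alpha$, then $u(\gamma-\alpha)\in Z$ for some nonzero endomorphism $u$ of $\Phi$.
\end{theorem}

We do not prove an analogue of Theorem~\ref{structure} in special characteristic. Our argument would need Kummer theory at the characteristic, which is not covered by \cite{Pink}.

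Case (i) of Theorem~\ref{main} fails for every isotrivial Drinfeld module (Remark~\ref{sharp}). Thus \emph{Siegel's theorem holds for a Drinfeld module if and only if it is not isotrivial}. The next result shows that the Frobenius is the only obstruction.

\begin{theorem}\label{isotrivial}
Let $K,\Gamma,\alpha,S$ be as in Theorem~\ref{main}, but assume that $\Phi_t$ has coefficients in a finite extension $\F_Q$ of $\Fq$. Let $F(x)=x^Q$.
\begin{enumerate}
\item[(i)] If $\Gamma$ is finitely generated, then its points which are $S$-integral with respect to $\alpha$ lie in finitely many sets $\{\alpha+F^n(z):n\ge0\}$.
\item[(ii)] If $F(\Gamma)\subset\Gamma$ and $\alpha\notin\Gamma^{\dv}$, then there are only finitely many such points.
\end{enumerate}
\end{theorem}

A specialization argument removes the restriction on the transcendence degree of the ground field.

\begin{corollary}\label{fgrings}
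Let $R$ be a finitely generated $\Fq$-algebra which is a domain, and let $\overline R$ be its integral closure in an algebraic closure $\Omega$ of $\Frac(R)$. Let $\Phi$ be a non-isotrivial Drinfeld module over $\Omega$, let $\Gamma\subset\Omega$ be a $\Phi$-submodule of finite rank, and let $\alpha\in\Omega$. If $\Gamma$ is finitely generated, or if $\alpha\notin\Gamma^{\dv}$, then $(\gamma-\alpha)^{-1}\in\overline R$ for only finitely many $\gamma\in\Gamma\setminus\{\alpha\}$.
\end{corollary}

The Diophantine input is the following estimate. Liouville's inequality would only give $C D(1+\hhat(x))$ on the right.

\begin{theorem}\label{approx}
Let $\Phi$ and $\Gamma$ be as in Theorem~\ref{main}, and let $|\cdot|_v$ be an absolute value on $\Kbar$ above a place $v$ of $K$. There is a constant $C$ such that the following holds for every nonzero $x\in\Gamma$, where $D$ is the number of conjugates of $x$ over $K$.
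\begin{enumerate}
\item[(i)] In generic characteristic,
$$-\log|x|_v\le C\bigl(\log(2D)+\log(1+\hhat(x))\bigr)^5.$$
\item[(ii)] In special characteristic,
$$-\log|x|_v\le C\,(1+\hhat(x))^{\kappa}\,D^{(1+\kappa)/2}\log(2D),$$
where $\kappa\in(0,1)$ is a rational number depending only on $\Phi$. No smaller exponent of $1+\hhat(x)$ is valid for all finitely generated $\Gamma$.
\end{enumerate}
\end{theorem}

For finitely generated $\Gamma$ and infinite $v$, a bound sharper than (i) follows from Bosser's theorem \cite{Bosser}. The bound needed at the finite places is assumed without proof in the arXiv version of \cite{GT07} (Statement~3.2 there). It is a consequence of (i), which we prove without using linear forms in logarithms.

As in \cite{BIR} and \cite{GI}, we combine equidistribution with a bound for the conjugate of $\gamma$ closest to $\alpha$. Equidistribution comes from a regularized energy inequality in the manner of Favre and Rivera-Letelier \cite{FRL}. For Theorem~\ref{approx}(i) we attach to a point a power series satisfying a Frobenius difference equation, and we apply Cartier operators to it, as in the proof of Christol's theorem \cite{Christol}. For Theorem~\ref{approx}(ii) we adapt an idea of Voloch \cite{Voloch} for abelian varieties: if the separable torsion at the characteristic is finite, then points close to the origin are divisible. This finiteness, which occurs as a hypothesis in \cite{Ghi05}, need not hold for $\Phi$ itself. We show that it always holds for a closely related Drinfeld module, by an isogeny argument of the kind used by Taguchi \cite{Taguchi} and by R\"ossler \cite{Rossler}.

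Section~\ref{notation} sets up the notation. In Section~\ref{proof} we first prove some facts about heights, then Theorem~\ref{approx}, and finally the results on integral points.


\section{Notation}\label{notation}

The constants implied by $\ll$, $\asymp$ and $O(\cdot)$ may depend on $K$, $\Phi$, $\Gamma$, $\alpha$, $S$ and the place $v$, but never on the varying point.

\subsection{Drinfeld modules}\label{drinfeld}
Let $q$ be a power of a prime $p$, let $A=\Fq[t]$, and let $K$ be a finitely generated extension of $\Fq$ of transcendence degree one. Elements of $\Fqbar$ are called constants. With $\tau(x)=x^q$, we write $K\{\tau\}$ for the ring of $\Fq$-linear polynomials under composition. A Drinfeld module of rank $d\ge1$ is an $\Fq$-algebra homomorphism $\Phi\colon A\to K\{\tau\}$ given by
$$\Phi_t=a_0+a_1\tau+\dots+a_d\tau^d,\qquad a_d\ne0.$$
We put $\theta=a_0$. The characteristic of $\Phi$ is \emph{special} if $\theta$ is constant, and \emph{generic} otherwise. We call $\Phi$ \emph{isotrivial} if $c\,\Phi_tc^{-1}\in\Fqbar\{\tau\}$ for some $c\in\Kbar^*$. Drinfeld modules over other coefficient rings are covered by restricting them to a subring $\Fq[t]$.

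The rank of a $\Phi$-submodule $\Gamma\subset\Kbar$ is the dimension of $\Gamma\otimes_A\Fq(t)$, and its division hull is
$$\Gamma^{\dv}=\{x\in\Kbar:\Phi_a(x)\in\Gamma\text{ for some nonzero }a\in A\}.$$
We put $\Phi_{\tor}=\{0\}^{\dv}$ and $\Phi[a]=\ker\Phi_a$; kernels are always sets of points in $\Kbar$. By a \emph{division module} we mean the division hull of a finitely generated submodule of $K$. Division modules are stable under $\Aut(\Kbar/K)$. After a finite extension of $K$, any submodule of finite rank is contained in a division module.

An isogeny $\Phi\to\Psi$ is a nonzero $u\in\Kbar\{\tau\}$ with $u\Phi_t=\Psi_tu$. Its roots are torsion points, and there is an isogeny $u'\colon\Psi\to\Phi$ with $u'u=\Phi_a$ for some $a\ne0$. The endomorphism ring of $\Phi$ over $\Kbar$ is a finitely generated $A$-module; see \cite[Section~4.7]{Goss}.

Consequently, if $\Psi$ is a Drinfeld module such that $\Psi_t$ commutes with $\Phi_t$, then the commutative domain $\Fq[\Phi_t,\Psi_t]$ is finite over both $\Fq[\Phi_t]$ and $\Fq[\Psi_t]$. So a submodule which is finitely generated (respectively, of finite rank) for one of $\Phi,\Psi$ lies in a submodule which is finitely generated (respectively, of finite rank) for both. A common submodule has the same division hull for both; in particular $\Phi_{\tor}=\Psi_{\tor}$.

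We call two Drinfeld modules \emph{related} if they are joined by a finite chain of isogenies and of such replacements by a commuting polynomial.

\subsection{The coefficients of the Drinfeld module}\label{coefficients}
In proving our theorems we may replace $K$ by a finite extension, enlarge $S$, and change the coordinate by $x\mapsto cx$. We therefore assume from now on that $a_d=1$, and likewise for all other Drinfeld modules which occur. An isogeny then has a constant leading coefficient. Also, $\Phi$ is isotrivial if and only if all $a_i$ are constant, if and only if $\Phi_{\tor}\subset\Fqbar$. In that case every isogeny $u\colon\Phi\to\Psi$ has constant coefficients, and $\Psi_{\tor}=u(\Phi_{\tor})\subset\Fqbar$. Hence related modules are either both isotrivial or both non-isotrivial.

\subsection{Valuations and Weil heights}
For each place $v\in M_K$ we put $\log|x|_v=-\deg(v)\ord_v(x)$, and we extend $|\cdot|_v$ to $\Kbar$ through an arbitrary fixed embedding into $\overline{K_v}$. For $x\in\Kbar$, let $\cO(x)$ be the set of its conjugates over $K$, and let $D(x)=\#\cO(x)$. The Weil height is
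$$h(x)=\frac1{D(x)}\sum_{v\in M_K}\sum_{y\in\cO(x)}\log^+|y|_v.$$
For $x\neq0$, the same sum with $\log$ in place of $\log^+$ vanishes by the product formula. By Northcott's theorem there are only finitely many points of bounded height and bounded degree over $K$. A finite extension of $K$ changes $h$ and $D$ by bounded factors.

For $f=\sum f_i\tau^i$ and $\rho>0$, let $|f|_v(\rho)=\max_i|f_i|_v\rho^{q^i}$. Gauss norms are multiplicative, and $f(z+X)=f(z)+f(X)$. So for monic $f$ and $z\in\Kbar$,
\begin{equation}\label{gauss}
\max\{|f(z)|_v,\ |f|_v(\rho)\}=\prod_{f(\zeta)=0}\max\{|z-\zeta|_v,\ \rho\},
\end{equation}
where the roots are counted with multiplicity. Factoring $f$ also shows that $|fg|_v(\rho)=|f|_v(|g|_v(\rho))$. Let $M_v=\max_i|a_i|_v\ge1$. Then $|\Phi_t|_v(\rho)\le M_v\rho$ for $\rho\le1$, so that for nonzero $a\in A$ and $z\in\Kbar$,
\begin{equation}\label{lipschitz}
|\Phi_a|_v\bigl(M_v^{-\deg a}\bigr)\le1
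\qquad\text{and}\qquad
\min\{1,|\Phi_a(z)|_v\}\le M_v^{\deg a}|z|_v.
\end{equation}

\subsection{Canonical heights}
For $x\in\Kbar$ we let
$$\hhat(x)=\lim_{n\to\infty}q^{-dn}h(\Phi_{t^n}(x)),\qquad \hhat_v(x)=\lim_{n\to\infty}q^{-dn}\log^+|\Phi_{t^n}(x)|_v;$$
see \cite{Denis,Poonen}. The function $\hhat_v-\log^+|\cdot|_v$ is bounded, and it vanishes if $M_v=1$. Hence $\hhat-h$ is bounded. We have
$$\hhat_v(\Phi_a(x))=q^{d\deg a}\,\hhat_v(x),\qquad \hhat_v(x+y)\le\max\{\hhat_v(x),\hhat_v(y)\}.$$
The conjugates of a point $x\in K^{\dv}$ differ by torsion points, so $\hhat_v$ is constant on $\cO(x)$ and $\hhat(x)=\sum_v\hhat_v(x)$.

We also use Ingram's local height $\lambda_v$ (see \cite[Section~2]{Ghi14}). For $x\ne0$, put
\begin{gather*}
\lambda_v(x)=\hhat_v(x)-\log|x|_v,\\
m_v(x)=\frac1{D(x)}\sum_{y\in\cO(x)}\lambda_v(y),\qquad
\ell_v(x)=\max_{y\in\cO(x)}\log^+\frac1{|y|_v}.
\end{gather*}
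The product formula gives
\begin{equation}\label{sum}
\hhat(x)=\sum_{v\in M_K}m_v(x).
\end{equation}

\subsection{Integrality and reduction}
The place $v$ is \emph{good} if $M_v=1$, and \emph{bad} otherwise. There is a bad place if and only if $\Phi$ is non-isotrivial. At a good place, $\lambda_v(x)=\log^+(1/|x|_v)\ge0$.

\begin{definition}
A point $\gamma\in\Kbar$ is $S$-integral with respect to $\alpha\in K$ if, for every $v\notin S$ and every $y\in\cO(\gamma)$, we have $|y-\alpha|_v\ge1$ when $|\alpha|_v\le1$, and $|y|_v\le1$ when $|\alpha|_v>1$.
\end{definition}

For $\gamma\in K$ this is the definition of \cite{CG}. We always enlarge $S$ so that it contains the bad places and the poles of $\alpha$. Then $\gamma$ is $S$-integral with respect to $\alpha$ if and only if $x=\gamma-\alpha$ is $S$-integral with respect to $0$. This means that $|x|\ge1$ for every absolute value on $\Kbar$ above a place outside $S$, and it implies
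\begin{equation}\label{Ssum}
\hhat(x)=\sum_{v\in S}m_v(x).
\end{equation}


\section{Proofs of our main results}\label{proof}

\subsection{Heights on division modules}

For $x$ in a division module $\Gamma$ we put $\|x\|=\max_v\hhat_v(x)$. All but finitely many $\hhat_v$ vanish on $\Gamma$, so $\|x\|\asymp\hhat(x)$. The first assertion below is Poonen's tameness theorem \cite{Poonen}. We include the proof, which is valid in any characteristic.

\begin{lemma}\label{lattice}
Let $\Gamma$ be a division module. Then $\Gamma\cap K$ is finitely generated. Modulo torsion it has a basis $\gamma_1,\dots,\gamma_r$ such that $\|\gamma_i\|>0$ and
\begin{equation}\label{orthogonal}
\Bigl\|\sum_i\Phi_{P_i}(\gamma_i)\Bigr\|=\max_i q^{d\deg P_i}\|\gamma_i\|\qquad\text{for all }P_i\in A.
\end{equation}
Moreover:
\begin{enumerate}
\item[(a)] for each $\eta>0$, a subset of $\Gamma$ of bounded height is a finite union of sets in each of which all differences have canonical height less than $\eta$;
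\item[(b)] if $\Gamma_1\subset\Gamma$ is a submodule and $\alpha\in\Gamma\setminus\Gamma_1^{\dv}$, then $\inf_{\gamma\in\Gamma_1}\hhat(\gamma-\alpha)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The module $M=\Gamma\cap K$ has only finitely many elements of bounded norm. So its torsion is finite and its non-torsion points have positive norm. As $M$ has finite rank, $M/\Phi_t(M)$ is finite. Let $B>0$ bound the norms of a set of representatives. Every $x\in M$ is the sum of a representative and of some $\Phi_t(x')$ with $x'\in M$ and $\|x'\|\le q^{-d}\max\{\|x\|,B\}$. Hence the elements of norm at most $B$ generate $M$.

Choose a basis modulo torsion for which $\sum_i\|\gamma_i\|$ is minimal. Suppose that the left side of \eqref{orthogonal} is smaller than the right side $Y$. Discarding the monomials whose contribution has norm less than $Y$, we get $\|\sum_{i\in I}c_i\Phi_{t^{n_i}}(\gamma_i)\|<Y$, where $I\neq\emptyset$, $c_i\in\Fq^*$ and $q^{dn_i}\|\gamma_i\|=Y$. Take $j\in I$ with $n_j$ minimal. Then $\sum_{i\in I}c_i\Phi_{t^{n_i-n_j}}(\gamma_i)$ has smaller norm than $\gamma_j$ and can replace it in the basis, a contradiction.

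By homogeneity, the right side of \eqref{orthogonal} with $P_i\in\Fq(t)$ gives the norm on $\Gamma/\Phi_{\tor}=\Fq(t)^r$. Part (a) follows by truncating the expansions of the $P_i$ in powers of $1/t$. In (b), some linear form on $\Fq(t)^r$ equals $1$ at all the points $\gamma-\alpha$, and this bounds $\max_i\deg P_i$ from below.
\end{proof}

Since $D(x)$ is only the separable degree of $x$, we need a substitute for Northcott's theorem. Its proof is a box principle of the type used in \cite{Ghi07}.

\begin{lemma}\label{northcott}
If $\Phi$ is non-isotrivial, a division module $\Gamma$ has only finitely many points $x$ for which both $\hhat(x)$ and $D(x)$ are below a given bound.
\end{lemma}

\begin{proof}
We have $D(x-x')\le D(x)D(x')$. So by Lemma~\ref{lattice}(a) it suffices to find, for each $D$, some $\eta>0$ such that only finitely many $x\in\Gamma$ satisfy $D(x)\le D$ and $\hhat(x)<\eta$.

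Let $S_0\ne\emptyset$ be the set of bad places. Choose $B$ such that $\hhat_v(z)\le1$ implies $|z|_v\le B$ for $v\in S_0$. Since $|\Phi_{t^n}|_v(1)\ge M_v^n$, there are $n$ and $\rho<1$ with $|\Phi_{t^n}|_v(\rho)>B$ for all $v\in S_0$. If $v\in S_0$ and $\hhat_v(z)\le q^{-dn}$, then $|\Phi_{t^n}(z)|_v\le B$, and \eqref{gauss} shows that $|z-\zeta|_v<\rho$ for some $\zeta\in\Phi[t^n]$.

Put $k=dnD\,\#S_0$ and $\eta=q^{-dk}\min\{q^{-dn},\log(1/\rho)\}$, and let $x$ be as above. For each $a\in A$ of degree at most $k$, each $y\in\cO(x)$ and each $v\in S_0$, choose such a $\zeta$ for $z=\Phi_a(y)$. There are $q^{k+1}$ polynomials $a$ and at most $q^k$ possible systems of choices. Subtracting two polynomials, we find $a\ne0$ of degree at most $k$ with $|\Phi_a(y)|_v<\rho$ for all $y\in\cO(x)$ and all $v\in S_0$. If $\Phi_a(x)\ne0$, then \eqref{sum} gives $\hhat(\Phi_a(x))\ge\log(1/\rho)$, contradicting the choice of $\eta$. So $x$ is a root of one of finitely many polynomials.
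\end{proof}

The next result is our equidistribution statement.

\begin{proposition}\label{equi}
For each $v\in M_K$ there is a constant $C$ such that, for every nonzero $x\in K^{\dv}$ with $D=D(x)$ and every integer $J\ge1$,
\begin{align}
D\,m_v(x)&\le J\ell_v(x)+C\bigl(\sqrt D+D/J\bigr)\log(2D),\label{upper}\\
\ell_v(x)&\le D\,\hhat(x)+C\sqrt D\log(2D).\label{liouville}
\end{align}
\end{proposition}

\begin{proof}
Let $\Sigma$ consist of $v$ and the bad places. Let $n\ge1$ be minimal with $q^{dn}\ge D$, and let $T=\Phi[t^n]$. For $w\in\Sigma$ define $\rho_w$ by $|\Phi_{t^n}|_w(\rho_w)=1$. Then $M_w^{-n}\le\rho_w\le1$ by \eqref{lipschitz}. Put
$$\psi_w(z)=\frac1{\#T}\sum_{\zeta\in T}\log\max\{|z-\zeta|_w,\rho_w\}-\log\max\{|z|_w,\rho_w\}.$$
By \eqref{gauss}, the average over $T$ equals $q^{-dn}\log^+|\Phi_{t^n}(z)|_w=\hhat_w(z)+O(1/D)$. Hence $\psi_w(0)=-\log\rho_w\ll\log(2D)$, and for $z\ne0$,
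\begin{equation}\label{decomposition}
\lambda_w(z)=\psi_w(z)+\log^+\frac{\rho_w}{|z|_w}+O(1/D).
\end{equation}

The kernel $\psi_w(z-z')$ is positive semidefinite. To see this, write
$$\psi_w(z-z')=\int_{\rho_w}^\infty\Bigl(\mathbf 1_{|z-z'|_w\le\rho}-\frac1{\#T}\sum_{\zeta\in T}\mathbf 1_{|z-z'-\zeta|_w\le\rho}\Bigr)\frac{\dd\rho}\rho.$$
For fixed $\rho$, consider the $\ell^2$-space of the quotient of $\Kbar$ by the closed disc of radius $\rho$ about $0$, and let $e_z$ be the unit vector attached to the class of $z$. Averaging over the translations by $T$ is an orthogonal projection $\pi$, and the integrand equals $\langle(1-\pi)e_z,(1-\pi)e_{z'}\rangle$.

With $y,y'$ running through $\cO(x)$, put
$$U_w=\sum_{y,y'}\psi_w(y-y')\ge0,\qquad V_w=\sum_{y\ne y'}\log^+\frac{\rho_w}{|y-y'|_w}\ge0.$$
The differences $y-y'$ are torsion points. So the product formula for $\prod_{y\ne y'}(y-y')$ gives $\sum_{w\in M_K}\sum_{y\ne y'}\lambda_w(y-y')=0$. The terms with $w\notin\Sigma$ are nonnegative. For $w\in\Sigma$ the inner sum is $U_w+V_w+O(D\log(2D))$ by \eqref{decomposition}. Therefore $U_w,V_w\ll D\log(2D)$ for all $w\in\Sigma$.

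By the Cauchy--Schwarz inequality, $|\sum_y\psi_w(y)|^2\le\psi_w(0)U_w\ll D\log^2(2D)$. Thus, for $w\in\Sigma$,
\begin{equation}\label{average}
D\,m_w(x)=\sum_{y}\log^+\frac{\rho_w}{|y|_w}+O\bigl(\sqrt D\log(2D)\bigr).
\end{equation}
The sum on the right is at least $\ell_w(x)+\log\rho_w$. Together with \eqref{sum}, this proves \eqref{liouville}.

Finally, let $l_1\ge\dots\ge l_D$ be the terms of the sum in \eqref{average} for $w=v$. By the ultrametric inequality, $V_v\ge\sum_j(j-1)l_j\ge J\sum_{j>J}l_j$. As $l_1\le\ell_v(x)$, we obtain \eqref{upper}.
\end{proof}

\subsection{Approximation in special characteristic}

An element of $K\{\tau\}$ is separable if its coefficient of $\tau^0$ is nonzero. The following finiteness statement is of the type proved in \cite{Taguchi}.

\begin{lemma}\label{isogenies}
Let $f\in K\{\tau\}$ be monic and inseparable. Only finitely many $g\in K\{\tau\}$ satisfy $uf=gu$ for some monic separable $u\in K\{\tau\}$.
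\end{lemma}

\begin{proof}
Any such $g$ is monic and inseparable, of the same degree as $f$. The function $|f|_v(\rho)/\rho$ increases strictly from $0$ to $\infty$. So $|f|_v$ has a unique positive fixed point $\rho_v(f)$. We have $\rho_v(f)\le1$, with equality for almost all $v$. The same holds for $g$. The relation $uf=gu$ gives
$$\rho_v(g)=|u|_v(\rho_v(f))\ge|u_0|_v\,\rho_v(f),$$
where $u_0\ne0$ is the coefficient of $\tau^0$ in $u$. By the product formula, $\prod_v\rho_v(g)\ge\prod_v\rho_v(f)$. The coefficients of $g$ satisfy $|g_i|_v\le\rho_v(g)^{1-q^i}$, so their heights are bounded.
\end{proof}

For $f\in K\{\tau\}$ of positive degree in $\tau$, let $T(f)=\Ksep\cap\bigcup_n\ker(f^n)$.

\begin{proposition}\label{reduction}
Every Drinfeld module $\Phi$ of special characteristic over $K$ is related, over $K$, to a Drinfeld module $\Psi$ such that $\Psi_t$ is inseparable and $T(\Psi_t)$ is finite.
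\end{proposition}

\begin{proof}
Let $f=\Phi_P$, where $P$ is the minimal polynomial of $\theta$ over $\Fq$. Then $f$ is monic and inseparable. The $\Fq[f]$-module $T(f)$ is $f$-primary, and the kernel of $f$ on it is finite. So it is the direct sum of a divisible module and a finite one. Let $H(f)$ be its unique divisible submodule of finite index.

The group $H_m=H(f)\cap\ker(f^m)$ is Galois stable, so it is the kernel of a monic separable $u_m\in K\{\tau\}$. Since $u_mf$ vanishes on $H_m$, right division gives $u_mf=f_mu_m$ with $f_m\in K\{\tau\}$. As $u_m$ is surjective on $\Ksep$, we have $u_m(T(f))=T(f_m)$, and hence $u_m(H(f))=H(f_m)$.

By Lemma~\ref{isogenies} there are $m$ and $k\ge1$ with $f_m=f_{m+k}$. Call this polynomial $g$, put $H=H(g)$, and write $u_{m+k}=uu_m$. Then $u$ is monic and separable, it commutes with $g$, and
$$u(H)=H,\qquad \ker u=u_m(H_{m+k})=H\cap\ker(g^k).$$
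So $g^k=wu$ for a monic inseparable $w\in K\{\tau\}$. Cancelling $u$ on the right in $wgu=gwu$ and in $uwu=wuu$ shows that $w$ commutes with $g$ and with $u$. In particular $T(w)\subset T(g)$.

We have $w(H)=wu(H)=H$. Moreover, $w$ is injective on $H$: if $w(u(y))=0$ with $y\in H$, then $y\in H\cap\ker(g^k)$, so $u(y)=0$. Therefore $T(w)\cap H=0$, and $T(w)$ embeds into the finite group $T(g)/H$. We take $\Psi_t=w$.
\end{proof}

\begin{lemma}\label{divisible}
Assume that $\Phi_t=a_{d_0}\tau^{d_0}+\dots+\tau^d$, with $1\le d_0\le d$ and $a_{d_0}\ne0$, and that $T(\Phi_t)$ is finite. Let $\Gamma$ be a division module, let $v\in M_K$, and put $\mu=|a_{d_0}|_v^{1/(q^{d_0}-1)}$. There is $c\in(0,1/\mu)$ such that every $x\in\Gamma$ with $|x|_v<c$ can be written as $x=\Phi_t(y)$, where
$$y\in\Gamma\cap K(x)\qquad\text{and}\qquad\mu|x|_v=(\mu|y|_v)^{q^{d_0}}.$$
\end{lemma}

\begin{proof}
Let $B=\{z\in\Kbar:|z|_v\le\rho\}$, with $\rho<1/\mu$ so small that
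\begin{equation}\label{contraction}
\mu|\Phi_t(z)|_v=(\mu|z|_v)^{q^{d_0}}\qquad\text{for }z\in B.
\end{equation}
Then $|\Phi_a(z)|_v\le|z|_v$ for $z\in B$ and $a\in A$, and $\Phi_t$ is injective on the submodule $B$. The module $M=\Gamma\cap K\cap B$ is finitely generated by Lemma~\ref{lattice}.

We first show that, for some $c\in(0,\rho)$, all $x\in M$ with $|x|_v<c$ lie in $\Phi_t(M)$. Otherwise there is a sequence $x_n\in M\setminus\Phi_t(M)$ tending to $0$. Choose $e$ such that $\Phi_{t^e}$ kills $T(\Phi_t)$. Passing to a subsequence, we may write $x_1-x_n=\Phi_{t^{e+1}}(y_n)$ with $y_n\in M$. By \eqref{contraction} the sequence $(y_n)$ is Cauchy, and its limit $y\in K_v$ satisfies $\Phi_{t^{e+1}}(y)=x_1$. The extension $K_v/K$ is separable, so $y\in\Ksep$. The conjugates of $y$ differ by elements of $T(\Phi_t)$, whence $\Phi_{t^e}(y)\in K$. Thus $\Phi_{t^e}(y)\in M$ and $x_1\in\Phi_t(M)$, a contradiction.

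Now let $x\in\Gamma$ with $|x|_v<c$, and let $a$ generate the ideal of all $b\in A$ with $\Phi_b(x)\in K$. By the above, $\Phi_a(x)=\Phi_t(x')$ with $x'\in M$. If $t$ divided $a$, injectivity on $B$ would give $\Phi_{a/t}(x)=x'\in K$, contradicting the choice of $a$. So $1=ab+tb'$ for some $b,b'\in A$. The point $y=\Phi_b(x')+\Phi_{b'}(x)\in B$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{approx}(ii)]
Fix the exponents in (ii). The validity of the bound on all submodules of finite rank, or on all finitely generated submodules, passes between related Drinfeld modules. For commuting polynomials this follows from Subsection~\ref{drinfeld}. For an isogeny $u\colon\Phi\to\Psi$, which we may take over $K$, and for $x\notin\ker u$ with $|x|_v\le1$, we use
$$|u(x)|_v\ll|x|_v,\qquad h(u(x))\ll1+h(x),\qquad D(u(x))\le D(x).$$

By Proposition~\ref{reduction} we may thus assume that $\Phi$ is as in Lemma~\ref{divisible}. As $\Phi$ is non-isotrivial, $d_0<d$. Put $\kappa=d_0/d$. The finiteness of $T(\Phi_t)$ persists over any finite extension $K'$ of $K$, because $\Phi_{t^j}$ maps the separable closure of $K'$ into $\Ksep$ for large $j$. So we may also assume that $\Gamma$ is a division module.

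Let $x\in\Gamma$ with $0<|x|_v<c$, and put $L=-\log(\mu|x|_v)>0$. Applying Lemma~\ref{divisible} repeatedly, we get points $x_0=x,x_1,\dots,x_m$ of $\Gamma\cap K(x)$ with
$$\Phi_{t^j}(x_j)=x,\qquad-\log(\mu|x_j|_v)=q^{-d_0j}L,\qquad|x_m|_v\ge c.$$
The process stops because $\mu c<1$. Inequality \eqref{liouville} for $x_j$ yields
$$q^{-d_0j}L\le q^{-dj}D\,\hhat(x)+O\bigl(\sqrt D\log(2D)\bigr)$$
for $j\le m$. This also holds for $j>m$, where the left side is at most $-\log(\mu c)$. Taking the least $j\ge0$ with $q^{dj}\ge\sqrt D\,(1+\hhat(x))$, we obtain
$$L\ll\bigl(\sqrt D\,(1+\hhat(x))\bigr)^{\kappa}\sqrt D\log(2D),$$
as desired.

For the last assertion, let $\beta\in K^*$ be close to $0$ at $v$, and let $x=\Phi_{t^n}(\beta)$. Then $-\log|x|_v\asymp q^{d_0n}$ by \eqref{contraction}, whereas $\hhat(x)=q^{dn}\hhat(\beta)$.
\end{proof}

\subsection{Approximation in generic characteristic}

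In this subsection $\theta$ is not constant.

\begin{proposition}\label{cartier}
Let $\gamma_1,\dots,\gamma_r\in K$ be as in Lemma~\ref{lattice}, and let $v\in M_K$. Let $\gamma=\sum_i\Phi_{P_i}(\gamma_i)$, where the $P_i\in A$ are not all zero, and put $n=1+\max_i\deg P_i$. Then $-\log|\gamma|_v\le Cn^5$, with $C$ independent of the $P_i$.
\end{proposition}

\begin{proof}
Let $s\in K$ be a uniformizer at $v$. For a divisor $E$, let $\cL(E)$ be its Riemann--Roch space. Fix an effective $E$ such that $\cL(E)$ contains all $a_i$ and all $\gamma_i$, and such that the multiplicity of $E$ at each place $w$ is at least $|\ord_w(s)|+|\ord_w(\dd s)|$. Let $Q=q^e$, where $e\ge1$ will be chosen in Step~3. No implied constant depends on $e$.

\smallskip
\emph{Step 1: Cartier operators.} Each $x\in K$ can be written uniquely as $x=\sum_{k=0}^{Q-1}s^k\Lambda_k(x)^Q$ with $\Lambda_k(x)\in K$. The maps $\Lambda_k$ are $\Fq$-linear, and for $j\ge0$,
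\begin{equation}\label{Lambda}
\begin{gathered}
\Lambda_k(xy^Q)=\Lambda_k(x)y,\qquad\ord_v\Lambda_k(x)\ge\frac{\ord_v(x)}Q-1,\\
\Lambda_k\bigl(\cL(jQE)\bigr)\subset\cL\bigl((j+1)E\bigr).
\end{gathered}
\end{equation}
The first property is clear. The second holds because the nonzero terms of the sum have distinct orders at $v$. For the third, let $\mathcal C$ be the $(\log_pQ)$-th iterate of the Cartier operator. Then $\Lambda_k(x)\,\dd s=\mathcal C(s^{Q-1-k}x\,\dd s)$. Local expansions show that $\ord_w(\mathcal C\omega)+1\ge(\ord_w(\omega)+1)/Q$ for every differential $\omega$. Hence, for $x\neq0$,
$$\ord_w\Lambda_k(x)>\frac{\ord_w(x)}Q-|\ord_w(s)|-|\ord_w(\dd s)|-1,$$
which gives the inclusion. All $\Fq$-linear combinations of the $\Lambda_k$ satisfy \eqref{Lambda} as well.

\smallskip
\emph{Step 2: a generating series.} Let $\lfloor\cdot\rfloor$ denote the polynomial part of a rational function in $t$, and put
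$$y_j=\sum_i\Phi_{\lfloor t^{j-n}P_i\rfloor}(\gamma_i)\qquad(j\ge0).$$
Then $y_0=0$, $y_{n+j}=\Phi_{t^j}(\gamma)$, and $y_{j+1}=\Phi_t(y_j)+c_j$ with $c_j\in\sum_i\Fq\gamma_i$. By \eqref{orthogonal},
\begin{equation}\label{growth}
\|y_j\|\asymp q^{dj}\quad\text{and}\quad\|y_{j-1}\|\le q^{-d}\|y_j\|\qquad(j\ge1).
\end{equation}
Let $G=\sum_jy_jz^j$ and $c=\sum_jc_jz^j$. A superscript $(i)$ on a power series means that its coefficients are raised to the power $q^i$. The recursion for the $y_j$ reads
$$G=\frac z{1-\theta z}\bigl(a_1G^{(1)}+\dots+a_dG^{(d)}+c\bigr).$$
So the column $\mathbf G=(G,G^{(1)},\dots,G^{(d-1)})^T$ satisfies $\mathbf G=\mathbf B\mathbf G^{(1)}+\mathbf c$. Here $\mathbf c=\frac z{1-\theta z}(c,0,\dots,0)^T$, the first row of $\mathbf B$ is $\frac z{1-\theta z}(a_1,\dots,a_d)$, and its other rows are the first $d-1$ unit vectors. Note that $\det\mathbf B=\pm z/(1-\theta z)$. Iterating $e$ times gives
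\begin{equation}\label{iterate}
G=\sum_{i=0}^{d-1}b_i\,G^{(e+i)}+b_d,\qquad b_i=\sum_{j\ge0}b_{i,j}z^j,
\end{equation}
where $(b_0,\dots,b_{d-1})$ is the first row of $\mathbf B\mathbf B^{(1)}\cdots\mathbf B^{(e-1)}$.

The power series whose $j$-th coefficient lies in $\cL(jQE)$ for every $j$ form a ring. It contains the entries of $\mathbf B^{(l)}$ and $\mathbf c^{(l)}$ for $l<e$. Therefore $b_{i,j}\in\cL(jQE)$ for $0\le i\le d$.

For $i<d$, the series $b_i$ is a rational function, regular at $z=\infty$, with at most simple poles at the distinct points $\theta^{-q^l}$, $0\le l<e$. So there are $\beta_{i,l}\in K$ with
\begin{equation}\label{partial}
b_{i,j}=\sum_{l=0}^{e-1}\beta_{i,l}\,\theta^{q^lj}\qquad(i<d,\ j\ge1).
\end{equation}
The matrices $\mathbf B^{(l)}$ with $l\ge1$ are regular and invertible at $z=1/\theta$, and $a_d=1$. Hence $\beta:=\beta_{i_1,0}\ne0$ for some $i_1<d$.

\smallskip
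\emph{Step 3: the auxiliary operator.} Consider $\Lambda=\sum_k\xi_k\Lambda_k$ with $\xi_k\in\Fq$. By \eqref{Lambda}, the conditions
\begin{equation}\label{vanishing}
\Lambda(b_{i,j})=0\qquad(0\le i<d,\ 0\le j<n)
\end{equation}
define a space of vectors $(\xi_k)$ of codimension at most $dn\dim_{\Fq}\cL(nE)\le C_1n^2$.

Let $p^\nu$ be the largest power of $p$ such that $\theta$ is a $p^\nu$-th power in $K$, and let $K^Q$ be the subfield of $Q$-th powers. The elements $\beta\theta^j$ with $1\le j\le Q$ span a $K^Q$-space of dimension $[K^Q(\theta):K^Q]\ge Q/p^\nu$. This dimension is also the rank of the matrix $(\Lambda_k(\beta\theta^j))_{j,k}$ over $K$. Vectors with entries in $\Fq$ which are independent over $\Fq$ remain so over $K$. Hence the conditions $\Lambda(\beta\theta^j)=0$ for $1\le j\le Q$ define a space of codimension at least $Q/p^\nu$.

Choose $e\ge1$ minimal with $Q/p^\nu>C_1n^2$, so that $Q\ll n^2$. Then some $\Lambda$ satisfies \eqref{vanishing} and has $\Lambda(\beta\theta^{j_1})\ne0$ for some $j_1$ with $1\le j_1\le Q$. Put $g_{i,j}=\Lambda(b_{i,j})\in\cL((j+1)E)$. By \eqref{partial},
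$$g_{i_1,\,j_1+Qk}=\sum_{l=0}^{e-1}\Lambda\bigl(\beta_{i_1,l}\theta^{q^lj_1}\bigr)\bigl(\theta^{q^l}\bigr)^k.$$
By Vandermonde's determinant this is nonzero for some $k$ with $0\le k<e$. Let $N$ be the least $j$ such that $g_{i,j}\ne0$ for some $i<d$. We have shown that
$$n\le N\le eQ.$$

\emph{Step 4: conclusion.} Let $m\ge1$. Applying $\Lambda$ to the coefficient of $z^{N+m}$ in \eqref{iterate}, we get
\begin{equation}\label{key}
\Lambda(y_{N+m})=\sum_{i=0}^{d-1}\sum_{j=1}^mg_{i,N+m-j}\,y_j^{q^i}+g_{d,N+m}.
\end{equation}
The coefficients $g_{i,j}$ occurring here have height $O(N+m)$. So the nonzero ones satisfy $\log|g_{i,j}|_w=O(N+m)$, uniformly in $w$.

Let $Y=\|y_m\|$, choose $w$ with $\hhat_w(y_m)=Y$, and let $i_0$ be the largest $i<d$ with $g_{i,N}\ne0$. Suppose that $Y\ge C_2(N+m)$, where $C_2$ is a large constant. Then the term with $(i,j)=(i_0,m)$ in \eqref{key} has $\log|\cdot|_w\ge q^{i_0}Y-O(N+m)$. By \eqref{growth}, every other term has $\log|\cdot|_w\le q^{i_0-1}Y+O(N+m)$. Therefore $\Lambda(y_{N+m})\ne0$.

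Take the least $m\ge1$ with $\|y_m\|\ge C_2(N+m)$. By \eqref{growth}, $m\ll N$ and $Y\ll N$. All terms in \eqref{key} are integral outside the support of $E$, and they have poles of order $O(N)$ on it. So the nonzero element $\Lambda(y_{N+m})$ has height $O(N)$, and its order at $v$ is $O(N)$. By \eqref{Lambda}, $\ord_v(y_{N+m})\le O(QN)$. Since $y_{N+m}=\Phi_{t^{N+m-n}}(\gamma)$, inequality \eqref{lipschitz} gives $-\log|\gamma|_v\le O(QN)$. Finally, $QN\le eQ^2\ll n^5$.
\end{proof}

To pass to division points we use the following results on Galois images; see \cite[Proposition~4.3 and Theorem~1.6]{Pink}. Part (a) is due to Pink and R\"utsche \cite{PR}. Part (b) is needed only for Theorem~\ref{structure}.

\begin{fact}\label{galois}
After a finite extension of $K$, a Drinfeld module of generic characteristic is isogenous over $K$ to a Drinfeld module $\Psi$ whose endomorphism ring $R$ is a Dedekind domain contained in $K\{\tau\}$. Let $T$ be the adelic Tate module of $\Psi$. For any such $K$ and $\Psi$:
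\begin{enumerate}
\item[(a)] the image of $\Gal(\Ksep/K)$ in $\Aut_R(T)$ is open;
\item[(b)] for every finitely generated torsion-free $R$-submodule $M\subset K$, the Kummer map $\Gal(\Ksep/K(\Psi_{\tor}))\to\Hom_R(M,T)$ has open image.
\end{enumerate}
\end{fact}

\begin{proof}[Proof of Theorem~\ref{approx}(i)]
We may assume that $\Gamma$ is a division module; then $\Gamma\subset\Ksep$. Let $\widehat A$ be the profinite completion of $A$. By Fact~\ref{galois}(a), the scalars in a finite index subgroup of $\widehat A^*$ act on $\Phi_{\tor}$ as Galois automorphisms. So a torsion point $\zeta$ of order $b$ satisfies $D(\zeta)\gg\#(A/bA)^*\gg q^{(\deg b)/2}$, that is,
\begin{equation}\label{order}
\deg b\ll\log(2D(\zeta)).
\end{equation}

Suppose first that $x$ is a nonzero torsion point, of order $b$. By \eqref{order} we may assume that $M_v^{\deg b}|x|_v\le1$. The equation $\Phi_b(x)=0$ and the first inequality in \eqref{lipschitz} give $|b(\theta)x|_v\le(M_v^{\deg b}|x|_v)^q$. Since $b(\theta)$ is nonzero of height $O(\deg b)$, we obtain $-\log|x|_v\ll\deg b\ll\log(2D)$.

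Now let $x$ be non-torsion, and let $a$ generate the ideal of all $b\in A$ with $\Phi_b(x)\in K$. Let $\sigma$ run through the Galois group of the normal closure of $K(x)/K$. For each prime $P\mid a$, at least half of the $\sigma$ move $\Phi_{a/P}(x)$. For these, the order of $\sigma(x)-x\in\Phi[a]$ is divisible by the full power of $P$ dividing $a$. By averaging, there is a $\sigma$ for which this order has degree at least $(\deg a)/2$. As $D(\sigma(x)-x)\le D^2$, inequality \eqref{order} gives $\deg a\ll\log(2D)$.

Fix $a'\ne0$ annihilating $\Phi_{\tor}\cap K$. Then $\Phi_{a'a}(x)=\sum_i\Phi_{P_i}(\gamma_i)$ with the $P_i$ not all zero, and \eqref{orthogonal} shows that
$$1+\max_i\deg P_i\ll\log(2D)+\log(1+\hhat(x)).$$
Proposition~\ref{cartier} and \eqref{lipschitz} finish the proof.
\end{proof}

\subsection{Integral points}

\begin{proof}[Proof of Theorem~\ref{main}]
After extending $K$, we choose a division module $\Gamma'$ containing $\Gamma$ and $\alpha$. Let $\gamma\in\Gamma$ be $S$-integral with respect to $\alpha$, and put $x=\gamma-\alpha$ and $D=D(x)$. All conjugates of $x$ lie in $\Gamma'$. So in either characteristic, Theorem~\ref{approx} provides $\delta\in(0,1/2)$, independent of $x$, such that
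$$\ell_v(x)\ll\bigl(D(1+\hhat(x))\bigr)^{1-2\delta}\qquad(v\in S).$$
We insert this into \eqref{upper} with $J=\lceil D^\delta\rceil$ and sum over $v\in S$. By \eqref{Ssum},
$$\hhat(x)\ll(1+\hhat(x))^{1-2\delta}\,D^{-\delta}\log(2D).$$
Hence $\hhat(x)$ is bounded, and if $\hhat(x)\ge\epsilon$ then $D$ is bounded too. Lemma~\ref{northcott} gives the first assertion.

In case (i) we may assume that $\Gamma\subset K$, and Northcott's theorem applies. In case (ii), Lemma~\ref{lattice}(b) gives $\epsilon>0$ such that $\hhat(\gamma-\alpha)\ge\epsilon$ for all $\gamma\in\Gamma$.
\end{proof}

The next proof uses the following observation. Let $u$ be an isogeny, and let $|\cdot|$ be an absolute value on $\Kbar$ above a place which is good for the source of $u$. The leading coefficient of $u$ is constant and its roots are integral. Therefore
\begin{equation}\label{pullback}
|u(z)|<1\quad\Longleftrightarrow\quad|z-\zeta|<1\text{ for some }\zeta\in\ker u.
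\end{equation}

\begin{proof}[Proof of Theorem~\ref{structure}]
Enlarging $\Gamma$ and translating, we may assume that $\alpha=0$. In this proof, integral means $S$-integral with respect to $0$.

Let $\Psi$ be as in Fact~\ref{galois}, and add its bad places to $S$. Take isogenies $\iota\colon\Psi\to\Phi$ and $\iota'\colon\Phi\to\Psi$ with $\iota'\iota=\Psi_a$. If $x\in\Gamma$ is integral and $\iota(y)=x$, then by \eqref{pullback}, $y$ is an integral point of the finite rank module $\iota^{-1}(\Gamma)$. If $u(y)\in Z$ for an endomorphism $u$ of $\Psi$, then $\iota u\iota'(x)\in\iota\Psi_a(Z)$. So we may assume that $\Phi=\Psi$, and we regard $A$ as a subring of $R$. Enlarging $K$ and $\Gamma$, we may also assume that $\Gamma=M^{\dv}$ for a free $R$-module $M=\bigoplus_iR\gamma_i\subset K$.

By Fact~\ref{galois}(b), the image of the Kummer map contains $b_0\Hom_R(M,T)$ for some nonzero $b_0\in A$. This has the following meaning. Given $b\in A\setminus\{0\}$, points $\delta_i$ with $b\delta_i=\gamma_i$, and points $\zeta_i\in\Phi[b]$, there is a Galois automorphism which fixes $\Phi_{\tor}$ pointwise and sends each $\delta_i$ to $\delta_i+b_0\zeta_i$. Also, the class group of $R$ is finite. So there is a nonzero $b_1\in A$ such that each nonzero ideal $I$ of $R$ contains an element $g$ with $b_1I\subset gR$.

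Torsion points are covered by putting $0$ in $Z$. Let $x\in\Gamma$ be integral and non-torsion. Write $bx=\sum_is_i\gamma_i$ with $b\in A\setminus\{0\}$ and $s_i\in R$, so that $x-\sum_is_i\delta_i$ is torsion. Choose $g$ as above for the ideal $I$ generated by $b$ and the $s_i$, and write
$$b_1b=ug,\qquad b_1s_i=ge_i\qquad(u,e_i\in R).$$
Then $u\ne0$ and $us_i=be_i$. So the non-torsion point $u(x)$ lies in $M+\Phi_{\tor}$, and therefore $\hhat(u(x))\gg1$. Moreover $\ker u=g(\Phi[b_1b])$, whence
$$b_1\ker u=g(\Phi[b])\subset\sum_is_i(\Phi[b]).$$
It follows that $x-b_0b_1\zeta$ is a conjugate of $x$ for every $\zeta\in\ker u$.

Choose $z\in\Gamma$ with $b_0b_1z=x$. We claim that $u(z)$ is integral. Suppose that $|u(z)|<1$ for an absolute value above a place outside $S$. By \eqref{pullback}, $|z-\zeta|<1$ for some $\zeta\in\ker u$, and then $|x-b_0b_1\zeta|<1$. This contradicts the integrality of $x$.

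We have $b_0b_1u(z)=u(x)$, so $\hhat(u(z))\gg1$. By Theorem~\ref{main}, $u(z)$ lies in a finite set independent of $x$. Hence so does $u(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{isotrivial}]
Since $F$ commutes with $\Phi_t$, Subsection~\ref{drinfeld} allows us to assume that $\Phi_t=F$; in case (i) we first enlarge $\Gamma$. Then $\hhat=h$ and $\Phi_{\tor}=\Fqbar$, all places are good, and Lemma~\ref{divisible} applies. After extending $K$, let $\Gamma'$ be a division module containing $\Gamma$ and $\alpha$.

Let $\gamma\in\Gamma$ be $S$-integral with respect to $\alpha$, and suppose that $x=\gamma-\alpha$ is not constant. Write $x=F^m(y)$, where $m\in\mathbb Z$ is maximal such that $y\in\Ksep$. Then $y\in\Gamma'$ is $S$-integral with respect to $0$. No conjugate of $y$ lies in $F(\Ksep)$, so Lemma~\ref{divisible} gives $\ell_v(y)\ll1$ for $v\in S$. Distinct conjugates of $y$ differ by nonzero constants, so at most one of them has $v$-adic absolute value less than $1$. By \eqref{Ssum},
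\begin{equation}\label{primitive}
h(y)\ll1/[K(y):K].
\end{equation}

In case (i) we may assume that $\Gamma\subset K$. Only finitely many $x$ are constant. For the others, $m\ge0$ and $y\in K$, and \eqref{primitive} leaves finitely many possibilities for $y$.

In case (ii), Lemma~\ref{lattice}(b) gives $h(x)\gg1$; in particular $x$ is not constant. Choose an $A$-linear map $\phi\colon\Gamma'\to\Fq(t)$ with $\phi(\Gamma)=0$ and $\phi(\alpha)=-1$. Then $\phi(y)=t^{-m}$. Since $y$ is separable over $K$, there is $a\in A$ prime to $t$ with $\Phi_a(y)\in K$. So $at^{-m}$ lies in the finitely generated module $\phi(\Gamma'\cap K)$, and $m$ is bounded above. Now
$$1\ll h(x)=Q^mh(y)\ll Q^m/[K(y):K]$$
shows that $m$ and $[K(y):K]$ are bounded. We conclude by \eqref{primitive} and Northcott's theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{fgrings}]
We use N\'eron's specialization argument. Enlarging $R$, we may assume that $\Phi_t$ is monic with coefficients in $R$, that $\alpha\in R$, and that $\Gamma$ and $\alpha$ lie in the division hull $\Gamma'$ of a finitely generated submodule of $R$. Then $\Gamma'\subset\overline R$. Let $K'=\Frac(R)$. The module $M=\Gamma'\cap K'$ is finitely generated. Indeed, the first paragraph of the proof of Lemma~\ref{lattice} applies with the prime divisors of a normal projective model of $K'$ as places, because the elements of $M$ of bounded norm lie in a finite Riemann--Roch space.

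Let $s_1,\dots,s_m$ be a separating transcendence basis of $K'/\Fq$, and let $k=\Fq(s_1)$. Fix a monic nonconstant $b\in A$ with $\Phi_b$ separable. Let $L$ be a Galois extension of $k(s_2,\dots,s_m)$, of finite degree $N$, which contains $K'$ and $\Phi_b^{-1}(M)$. For a suitable nonzero polynomial $\Delta$, the integral closure $R_1$ of $R_0=k[s_2,\dots,s_m,1/\Delta]$ in $L$ is generated over $R_0$ by one element, it contains $R$, and the following elements are units in it:
\begin{itemize}
\item $a_i^{q^N}-a_i$, for each nonconstant coefficient $a_i$ of $\Phi_t$;
\item in special characteristic, the lowest nonzero coefficient of $\Phi_P$, where $P$ is the minimal polynomial of $\theta$.
\end{itemize}
By Hilbert's irreducibility theorem for $k$ \cite[Chapter~13]{FJ}, there is a $k$-point of $\operatorname{Spec}R_0$ above which lies a single maximal ideal $\mathfrak m$ of $R_1$, with residue field $K$ of degree $N$ over $k$. Extend $R_1\to K$ to a homomorphism $\phi$ from the integral closure of $R_1$ in $\Omega$ to $\Kbar$.

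The constants of $K$ lie in $\F_{q^N}$, so $\phi(a_i)$ is nonconstant whenever $a_i$ is. Hence the specialized Drinfeld module is non-isotrivial. Also, $\phi$ does not kill the lowest nonzero coefficient of any $\Phi_a$ with $a\neq0$. Up to a constant, this coefficient is the product of the nonzero roots of $\Phi_a$, counted with multiplicity. So $\phi$ is injective on $\Phi_{\tor}$.

The module $M_0=M\cap\ker\phi$ is thus finitely generated and torsion-free. If $x\in M_0$, then exactly one solution $y$ of $\Phi_b(y)=x$ lies in $\mathfrak m$. Since $\mathfrak m$ is Galois stable, $y\in K'$, and so $y\in M_0$. Therefore $M_0=\Phi_b(M_0)$, which forces $M_0=0$. It follows that $\phi$ is injective on $\Gamma'$. In particular, $\phi(\Gamma)$ and $\phi(\alpha)$ satisfy (i) or (ii) of Theorem~\ref{main}.

Finally, $\phi(R)$ consists of $S$-integers for some finite $S\subset M_K$. If $(\gamma-\alpha)^{-1}\in\overline R$, then $\phi(\gamma)$ is $S$-integral with respect to $\phi(\alpha)$. Theorem~\ref{main} completes the proof.
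\end{proof}

\begin{remark}\label{sharp}
The following examples justify the claims of sharpness made in Section~\ref{intro}.

(1) Let $b\in A$ be nonconstant with $b(\theta)\ne0$. The nonzero roots $\zeta$ of the polynomials $\Phi_{b^n}$ are units at each good place where $b(\theta)$ is a unit. So the infinitely many points $\alpha+\zeta$ are $S$-integral with respect to $\alpha$ for a suitable $S$. They lie in $\Gamma^{\dv}$ if $\alpha$ does.

(2) Let $z\ne0$, and choose $S$ so that $z$ is $S$-integral with respect to $0$. By \eqref{pullback}, every $\gamma$ with $u(\gamma-\alpha)=z$ for some endomorphism $u$ is $S$-integral with respect to $\alpha$.

(3) Let $\Phi$ and $F$ be as in Theorem~\ref{isotrivial}, and let $\beta\in K$ be a nonconstant $S$-unit. The finitely generated $\Phi$-module $\Fq[\Phi_t,F]\beta$ contains all the points $F^n(\beta)$, and these are $S$-integral with respect to $0$.

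(4) The hypothesis $F(\Gamma)\subset\Gamma$ is needed in Theorem~\ref{isotrivial}(ii). Let $\Phi_t=\tau^2-\tau$. The trace from $\Fq[\tau]$ to $\Fq[\Phi_t]$ satisfies $\Tr(\tau^{p^n})=\tau^{p^n}+(1-\tau)^{p^n}=1$. With $\beta$ as in (3), take $\Gamma=\{u(\beta):u\in\Fq[\tau],\ \Tr(u)=0\}$ and $\alpha=-\tau(\beta)$. Then $\alpha\notin\Gamma^{\dv}$, but all the points $\alpha+\tau^{p^n}(\beta)$ lie in $\Gamma$ and are $S$-integral with respect to $\alpha$.
\end{remark}


\end{document}
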